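# The Distortion Profiles of Analog Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**

A memoryless real source is sent over a Gaussian channel, with $N>1$ channel uses per sample, by an encoder that does not know the signal-to-noise ratio $\gamma$. We determine, up to a constant factor, all the curves of mean-squared distortion against SNR that one encoder can achieve. The constant does not depend on the curve, the range of SNR, or the number of receivers. In particular, distortion $O(\gamma^{-N}\log^\beta\gamma)$ is achievable with long codes if and only if $\beta>N$. For a uniform source and any fixed block length, it is achievable if and only if $\beta>2N-1$.

## I. Introduction

We study the transmission of real samples over a Gaussian channel whose bandwidth is $N>1$ times that of the source. When the SNR $\gamma$ is known in advance, separate source and channel codes attain Shannon's bound, a distortion of order $\gamma^{-N}$. Such a system gains nothing from a better channel and fails on a worse one. A broadcast encoder has to serve many values of $\gamma$ at once, and we ask which distortion curves it can deliver.

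Ziv [Ziv70] showed that smooth modulations cannot follow the slope of Shannon's bound. Mittal and Phamdo [MP02] designed hybrid digital-analog codes for two receivers, and Reznic, Feder and Zamir [RFZ06] proved a converse for that case. Santhi and Vardy [SV06] superposed infinitely many binary codes of rate $R<1$ and obtained distortion $O(\gamma^{-B})$, for an integer $B$, at $N=B/R$. The full exponent $N$ was reached by Bhattad and Narayanan [BN10] with long codes, and by Taherzadeh and Khandani [TK08] with a code on single samples. For a Gaussian source and $K$ receivers, Tian, Diggavi and Shamai [TDS11] proved that separation is optimal within a factor $K$. Their bounds place the price of serving every SNR up to $\Gamma$ between $\log^{N-1}\Gamma$ and $\log^N\Gamma$.

In this paper we remove the dependence on $K$. We assign to every distortion curve a cost, given by a one-dimensional variational problem, and show that this cost decides achievability up to a constant factor. No regularity of the curve is assumed. The price of serving every SNR up to $\Gamma$ turns out to be of order $\log^N\Gamma$. We also find the exact logarithmic exponent for codes of fixed length, which is larger.

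Section II defines the cost and Section III constructs the codes. Section IV proves the characterization, and Section V treats fixed block lengths. Examples and a comparison with earlier bounds follow.

## II. The Rate-Distortion Bound and the Cost of a Profile

The source is i.i.d. with mean zero, variance one and differential entropy $h_0>-\infty$. This includes the uniform source of [SV06] and the Gaussian source. Logarithms are natural. We fix a rational $N>1$ and put $q=2/(N-1)$.

A *code* maps $S\in\mathbb R^k$ to $X\in\mathbb R^n$, where $n=Nk$ and $E|X|^2\le n$. At noise variance $t=1/\gamma$ the receiver, which knows $t$, observes $Y_t=X+Z_t$. Here $Z$ is a standard Brownian motion independent of $S$. The distortion is
$$D(t)=\tfrac1kE\,|S-E[S|Y_t]|^2 .$$
A *profile* is a nondecreasing function $d:(0,1]\to(0,\infty)$. It is *achievable* if some sequence of codes has $\limsup D(t)\le d(t)$ for every $t\in(0,1]$. Finitely many receivers correspond to a step function.

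Let $\rho_t=-E[Z_t/t\,|\,Y_t]$, which is the gradient of the log-density of $Y_t$ evaluated at $Y_t$. For $u\le t$,
$$E[Z_u/u\mid S,Z_t]=Z_t/t,\qquad\text{and hence}\qquad E[\rho_u|Y_t]=\rho_t. \tag{1}$$
Define
$$\lambda(t)=\frac{n}{E|\rho_t|^2},\qquad w(t)=\int_t^1\frac{du}{\lambda(u)}.$$
Then $\lambda(t)\ge t$, and $\lambda$ is nondecreasing by (1). De Bruijn's identity [CT06] gives
$$h(Y_t)=h(Y_1)-\tfrac n2w(t)\le\tfrac n2\,[\log(4\pi e)-w(t)]. \tag{2}$$
The usual rate-distortion argument therefore reads
$$kh_0-\tfrac k2\log(2\pi eD(t))\le I(S;Y_t)\le\tfrac n2\,[\log(2/t)-w(t)]. \tag{3}$$
So $D(t)$ is at least a constant times $(te^{w(t)})^N$, and $w$ measures wasted capacity.

Call $s:(0,1]\to(0,\infty)$ *admissible* for $d$ if it is nondecreasing, locally absolutely continuous, and $t\,s(t)^2\le d(t)$ for all $t$. The *cost* of $d$ is
$$\mathcal E(d)=\inf_{s\text{ admissible}}\int_0^1\left(\frac{t^2s'(t)^2}{d(t)}+s(t)^{-q}\right)dt. \tag{4}$$
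One may think of $s(t)$ as the gain a receiver applies to the analog part of the signal. The constraint limits the amplified noise. The second term pays for the digital information that makes a small gain possible, and the first pays for changing the gain. Replacing $s$ by $A^{(N-1)/(2N)}s$ shows that
$$\mathcal E(Ad)\le A^{-1/N}\mathcal E(d)\qquad(A\ge1). \tag{5}$$

## III. Construction of the Layered Codes

Put $\kappa_0=2e(4/3)^{1/(N-1)}$ and $\kappa=\kappa_0+1/(N-1)$. The parameters are an integer $L\ge0$, gains $1=g_1\ge\dots\ge g_{L+1}>0$ and thresholds $1=\tau_0\ge\dots\ge\tau_L>0$, subject to
$$g_{l+1}^{-q}\le4^l\quad(0\le l\le L),\qquad \kappa\sum_{l=1}^L4^l\tau_l\le1. \tag{6}$$
Set $a_{L+1}=p_{L+1}=0$, and for $0\le l\le L$ set
$$a_l=4^{-l},\qquad \theta_l=\sum_{m>l}g_m^2(a_{m-1}-a_m),\qquad p_l=\tfrac12\Big(\frac{\theta_l}{a_l}\Big)^{\frac1{N-1}}\exp\Big(-\kappa\sum_{m=1}^l4^m\tau_m\Big).$$
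The ratio $\theta_l/a_l$ is a weighted mean of the $g_m^2$ with $m>l$. It is nonincreasing in $l$ and lies in $[\frac34g_{l+1}^2,\,g_{l+1}^2]$. Hence $\theta_0\in[\frac34,1]$, the $p_l$ decrease from $p_0\le\frac12$, and $1/p_l\le\kappa_04^l$ for $l\le L$.

Fix a small $\eta>0$ and let $R_l=\frac{1-\eta}2\log(\theta_{l-1}/\theta_l)$. For $1\le l\le L$, draw $\lceil e^{kR_l}\rceil$ independent pairs in $\mathbb R^k\times\mathbb R^{n-k}$. Their entries are independent centered Gaussians, of variance $a_{l-1}-a_l$ in the first component and $p_{l-1}-p_l$ in the second. Denote these codebooks by $\mathcal C$, and let $(\xi_l,\zeta_l)$ be the pair selected by an independent uniform index $M_l$. The last pair $(\xi_{L+1},\zeta_{L+1})$ is uncoded Gaussian, with variances given by the same rule. Define
$$S'=\sum_{l=1}^{L+1}g_l\xi_l,\qquad X=\Big(\sum_{l=1}^{L+1}\xi_l,\ \sum_{l=1}^{L+1}\zeta_l\Big).$$

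The encoder first forms $G=\chi\,QS/|S|$. Here $Q$ is a uniformly random orthogonal matrix and $\chi$ is an independent chi variable with $k$ degrees of freedom, so that $G$ is standard Gaussian. For each $\mathcal C$, couple $G$ with $S'/\sqrt{\theta_0}$ at least mean-square distance; this can be done measurably in $\mathcal C$. The encoder samples $S'$ from this coupling given $G$, samples the layers given $S'$ and $\mathcal C$, and sends $X$. The codebooks and layers then have exactly the joint law described above.

A receiver with parameters $(m,g)$ decodes layers $1,\dots,m$ successively. With $Y'$ denoting its first $k$ channel outputs, it forms
$$\sum_{l\le m}g_l\xi_l+g\Big(Y'-\sum_{l\le m}\xi_l\Big).$$
It projects this vector onto the ball of radius $2\sqrt k$ to get $\widehat S'$, and outputs $Q^{\mathsf T}\widehat S'/\sqrt{\theta_0}$.

## IV. The Main Results

The first lemma gives the performance of the construction.

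**Lemma IV.1** *Assume (6). Given $\delta>0$ and finitely many triples $(m,t,g)$ with $0\le m\le L$ and $0<t\le\tau_m$, there is a deterministic code such that, for each triple,*
$$D(t)\le\tfrac43\Big[g^2t+\sum_{l>m}(g-g_l)^2(a_{l-1}-a_l)\Big]+\delta. \tag{7}$$

*Proof.* Averaged over $\mathcal C$, the layers are independent Gaussian vectors. Once the earlier layers are removed, layer $l$ is thus a random Gaussian code in independent Gaussian noise. Its mutual information per source sample is
$$C_l(t)=\tfrac12\log\frac{a_{l-1}+t}{a_l+t}+\tfrac{N-1}2\log\frac{p_{l-1}+t}{p_l+t},$$
which decreases in $t$. Using $\log\frac{x+t}{y+t}\ge\log\frac xy-\frac ty$ and $1/p_l\le\kappa_04^l$, we get
$$2C_l(\tau_l)\ge\log\frac{\theta_{l-1}}{\theta_l}+4^l\tau_l\,[(N-1)(\kappa-\kappa_0)-1]=\log\frac{\theta_{l-1}}{\theta_l}>2R_l.$$
By the random coding theorem [CT06], layers $1,\dots,m$ are decoded with probability tending to one as $k\to\infty$.

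On this event the error before projection is $\sum_{l>m}(g-g_l)\xi_l$ plus $g$ times the channel noise. Projection does not increase the error when $|S'|\le2\sqrt k$. The remaining events contribute $o(k)$, by Cauchy-Schwarz. Hence $\frac1kE|S'-\widehat S'|^2$ is at most the bracket in (7) plus $o(1)$.

Since $R_l<\frac12\log(\theta_{l-1}/\theta_l)$, all the indices can also be decoded from $S'$. Fano's inequality gives
$$h(S'|\mathcal C)\ge\tfrac k2\log(2\pi e\theta_L)+k\sum_lR_l-o(k).$$
Unconditionally $S'\sim\mathcal N(0,\theta_0I)$. So the relative entropy of the law of $S'$ given $\mathcal C$, with respect to this Gaussian, has mean
$$I(S';\mathcal C)\le\tfrac{k\eta}2\log(\theta_0/\theta_L)+o(k).$$
Talagrand's inequality [Tal96] states that the squared quadratic Wasserstein distance from a law to the standard Gaussian is at most twice their relative entropy. Therefore
$$E|G-S'/\sqrt{\theta_0}|^2\le k\eta\log(\theta_0/\theta_L)+o(k).$$
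Also $E|QS-G|^2=E(|S|-\chi)^2=o(k)$ by the law of large numbers. Taking $\eta$ small and then $k$ large, the triangle inequality gives (7) with $\delta/2$ in place of $\delta$, on average over all the randomness of the code.

The average power is at most $k+(n-k)/2<n$. Concatenate many independent realizations of the code on successive blocks. By the law of large numbers, some deterministic concatenation satisfies the power constraint and all the bounds (7). ∎

We now attach a gain to an arbitrary code. Let $\mathcal H$ be the class of measurable maps $\psi:\mathbb R^n\times\mathbb R^k\to\mathbb R^n$ of at most linear growth that are $1$-Lipschitz in the second argument. Define
$$\sigma(t)=\tfrac1n\sup_{\psi\in\mathcal H}E\langle\psi(Y_t,S),\,Z_t/t+\rho_t\rangle\ \ge0 .$$

**Lemma IV.2** *For every code and $0<u\le t$:*

*(i) $E\langle\psi(Y_t,S),Z_t/t+\rho_u\rangle\le n\sigma(u)$ for all $\psi\in\mathcal H$;*

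*(ii) $\sigma(t)\le\sqrt{D(t)/t}$;*

*(iii) $\sigma(t)\le\sigma(u)+\sqrt{D(t)/\lambda(u)}$.*

*Proof.* (i) The map $\tilde\psi(y,x)=E\psi(y+Z_t-Z_u,x)$ lies in $\mathcal H$. By independence of increments and (1),
$$E\langle\tilde\psi(Y_u,S),Z_u/u+\rho_u\rangle=E\langle\psi(Y_t,S),Z_u/u+\rho_u\rangle=E\langle\psi(Y_t,S),Z_t/t+\rho_u\rangle .$$

(ii) If $E[T|Y_t]=0$, we may subtract $\psi(Y_t,E[S|Y_t])$ from $\psi(Y_t,S)$ and obtain
$$E\langle\psi(Y_t,S),T\rangle\le\sqrt{kD(t)\,E|T|^2}. \tag{8}$$
Take $T=Z_t/t+\rho_t$, for which $E|T|^2\le n/t$.

(iii) Apply (8) to $T=\rho_t-\rho_u$, which by (1) has $E[T|Y_t]=0$ and $E|T|^2\le n/\lambda(u)$. Then add (i). ∎

The next lemma is the main step of the converse. It strengthens (3) by replacing the noise variance $t$ with the larger $\lambda(t)$, at the expense of a term involving the gain.

**Lemma IV.3** *There is $c_1=c_1(N,h_0)>0$ such that, for every code and every $t\in(0,1]$,*
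$$D(t)+\sigma(t)^2\lambda(t)\ge c_1\big(\lambda(t)\,e^{w(t)}\big)^N .$$

*Proof.* Write $\lambda=\lambda(t)$ and let $\theta>0$ be the left side. Let $U=S+\sqrt\theta\,G$, where $G$ is now an independent standard Gaussian vector. We claim that
$$h(Y_{2u}|U)-h(Y_u|U)\le5n\,(u/\lambda)^{1/4}\qquad(t\le u\le\lambda). \tag{9}$$

Fix $u$ and put $W_v=(Y_v/\sqrt u,\,U/\sqrt\theta)$. Let $e^{-\varphi}$ be the density of $W_u$. Since $W_u$ contains independent standard Gaussian noise, $\varphi$ is smooth, $\varphi(z)-|z|^2/2$ is concave, and $E|\nabla\varphi(W_u)|^2\le n+k\le2n$. With $\eta=\frac12(u/\lambda)^{1/4}\le\frac12$, define
$$F(z)=\max_{z'}\Big\{\varphi(z')-\frac{|z-z'|^2}{2\eta}\Big\}.$$
We need three properties of $F$.

(a) $\varphi\le F\le\varphi+\eta|\nabla\varphi|^2$. This follows from $\varphi(z+b)\le\varphi(z)+\langle\nabla\varphi(z),b\rangle+|b|^2/2$.

(b) $\nabla F$ is $(1/\eta)$-Lipschitz. Indeed, $F(z)+|z|^2/(2\eta)$ is a maximum of affine functions and so is convex. Also $F(z)-|z|^2/(2(1-\eta))$ is concave. It is a partial maximum of a jointly concave function, because $|z'|^2\le|z-z'|^2/\eta+|z|^2/(1-\eta)$.

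(c) $|\nabla F|\le2|\nabla\varphi|$. At the maximizer $z'=z+b$ we have $\nabla F(z)=b/\eta=\nabla\varphi(z+b)$, whence $|b|^2/\eta\le\langle\nabla\varphi(z),b\rangle+|b|^2$.

Gibbs' inequality gives $h(W_{2u})\le E\varphi(W_{2u})$. By (a), the left side of (9) is therefore
$$h(W_{2u})-h(W_u)\le2n\eta+EF(W_{2u})-EF(W_u). \tag{10}$$
Let $\nabla_1$ be the gradient in the first $n$ coordinates. Since $Z_v$ has the law of $\sqrt v\,Z_1$,
$$\frac d{dv}EF(W_v)=\frac1{2\sqrt u}\,E\langle\nabla_1F(W_v),Z_v/v\rangle .$$
For $u\le v\le2u$, properties (b) and (c) give
$$\big(E|\nabla F(W_v)|^2\big)^{1/2}\le2\sqrt{2n}+\sqrt n/\eta\le3\sqrt n/\eta .$$
By (b), the map $\psi(y,x)=\eta\sqrt\theta\,E\nabla_1F(y/\sqrt u,\,x/\sqrt\theta+G)$ lies in $\mathcal H$. Lemma IV.2(i), applied at the noise levels $t\le v$, yields
$$E\langle\nabla_1F(W_v),Z_v/v\rangle\le\frac{n\sigma(t)}{\eta\sqrt\theta}-E\langle\nabla_1F(W_v),\rho_t\rangle\le\frac n{\eta\sqrt\lambda}+\frac{3n}{\eta\sqrt\lambda}.$$
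Integrating over $v$, we bound (10) by $2n\eta+(2n/\eta)\sqrt{u/\lambda}$. This is (9).

Sum (9) over all $u=2^jt\le\lambda$, $j\ge0$. The right sides total at most $5n/(1-2^{-1/4})<32n$. The left sides telescope up to some $u^*>\lambda$, where $h(Y_{u^*}|U)\ge\frac n2\log(2\pi e\lambda)$. Together with (2), this gives
$$I(U;Y_t)=h(Y_t)-h(Y_t|U)\le\tfrac n2\,[65-w(t)-\log\lambda].$$
On the other hand $h(U)\ge kh_0$, and $U$ can be estimated from $Y_t$ with distortion $D(t)+\theta\le2\theta$. So $I(U;Y_t)\ge kh_0-\frac k2\log(4\pi e\theta)$. Comparing the two bounds proves the lemma. ∎

**Theorem IV.1** *There is a constant $C$, depending only on $N$ and $h_0$, such that for every profile $d$:*

*(i) if $\mathcal E(d)\le1$, then $Cd$ is achievable;*

*(ii) if $d$ is achievable, then $\mathcal E(Cd)\le1$.*

*Proof.* (i) Let $\varepsilon=3/(16\kappa)<1$. By (5), it suffices to achieve $28d$ when some admissible $s$ makes the integral in (4) at most $\varepsilon$. Note that then $s(1)\ge1$.

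Put
$$d_i=4^{-i}d(1),\qquad t_i=\sup\{t:d(t)\le d_i\},\qquad s_i=\min(1,s(t_i)),\qquad \delta_i=s_{i-1}-s_i .$$
Fix any $I$ for which the set defining $t_I$ is nonempty, and consider $i\le I$. We have $t_0=s_0=1$, and $t_is_i^2\le d_i$ by continuity. Cauchy-Schwarz gives
$$\frac{t_i\delta_i^2}{d_{i-1}}\le\int_{t_i}^{t_{i-1}}\frac{t^2s'^2}{d}\,dt. \tag{11}$$
Let $m_0=0$, and let $m_i$ be the least integer with
$$m_i\ge m_{i-1},\qquad 4^{m_i}\ge\max\big(\delta_i^2/d_{i-1},\ s_i^{-q}\big).$$
Take $L=m_I$. For $1\le l\le L$, let $i(l)$ be the least $i$ with $m_i\ge l$, and set $\tau_l=t_{i(l)}$. For $1\le l\le L+1$, set
$$g_l=s_I+\sum_{j:\,m_j\ge l}\delta_j .$$

We check (6). We have $g_{l+1}=s_i$ for the largest $i$ with $m_i\le l$. So $g_{l+1}^{-q}\le4^l$, and in particular $g_1=1$. For each $l\le L$, minimality of $m_i$ at $i=i(l)$ leaves two possibilities.

- $4^{m_i-1}<\delta_i^2/d_{i-1}$. The layers $l$ belonging to such an $i$ contribute at most $\frac{16}3t_i\delta_i^2/d_{i-1}$ to $\sum4^l\tau_l$.
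- $4^{m_i-1}<s_i^{-q}$. Then $s(t)^{-q}>4^{l-1}$ for all $t\le\tau_l$. All such layers together contribute at most $\int_0^1\sum_{l:\,4^{l-1}<s(t)^{-q}}4^l\,dt\le\frac{16}3\int_0^1s^{-q}dt$.

With (11) this gives $\sum4^l\tau_l\le\frac{16}3\varepsilon=1/\kappa$, as required.

Apply Lemma IV.1 to the triples $(m_i,t_i,s_i)$. For $l>m_i$ we have $s_i-g_l=\sum_{j>i,\ m_j<l}\delta_j$. Minkowski's inequality gives
$$\Big(\sum_{l>m_i}(s_i-g_l)^2(a_{l-1}-a_l)\Big)^{1/2}\le\sum_{j>i}\delta_j2^{-m_j}\le\sum_{j>i}\sqrt{d_{j-1}}\le2\sqrt{d_i}.$$
So one code has $D(t_i)\le7d_i$ for all $i\le I$. Given $t$, let $i$ be largest with $d(t)\le d_i$. Then $t\le t_i$ and $d_i<4d(t)$, so $D(t)\le28d(t)$ provided $I\ge i$. Let $I$ tend to infinity, or take the largest possible $I$ if there is one.

(ii) Consider any code, and let a subscript $j\ge0$ denote the value at $t=2^{-j}$. Put $\pi_j=2^{-j}e^{-w_j}/\lambda_j$. On $[2^{-j-1},2^{-j}]$ we have $\lambda\le\lambda_j$ and $w\le w_j+\log2$. Hence
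$$\sum_j\pi_j\le4\int_0^1\frac{e^{-w}}{\lambda}\,dt\le4 .$$
Define
$$r_j=\tfrac12e^{-w_j/2}\Big(\sigma_j+\sqrt{D_j/\lambda_j}\Big).$$
Lemma IV.2(ii) and Lemma IV.3 give, respectively,
$$r_j\le e^{-w_j/2}\sqrt{2^jD_j},\qquad 2^{-j}r_j^{-q}\le(4/c_1)^{1/(N-1)}\pi_j. \tag{12}$$

Let $x=w_{j+1}-w_j$, so that $x\le2^{-j-1}/\lambda_{j+1}\le1$. Let $A=e^{-w_{j+1}/2}\sqrt{D_j/\lambda_{j+1}}$. Lemma IV.2(iii) gives $e^{-x/2}r_j-r_{j+1}\le A$. The first bound in (12), with $e^{x/2}-1\le\sqrt x$, gives $(1-e^{-x/2})r_j\le A$. Thus $r_j-r_{j+1}\le2A$, and so
$$2^{-j}(r_j-r_{j+1})_+^2/D_j\le8\pi_{j+1}.$$
Now let $s_j=\min_{i\le j}r_i$. Then $0\le s_j-s_{j+1}\le(r_j-r_{j+1})_+$ and $\sum2^{-j}s_j^{-q}\le2\sum2^{-j}r_j^{-q}$. Consequently, for a constant $C_1=C_1(N,h_0)$,
$$2^{-j}s_j^2\le D_j,\qquad \sum_j2^{-j}\Big[\frac{(s_j-s_{j+1})^2}{D_j}+s_j^{-q}\Big]\le C_1. \tag{13}$$

Take a sequence of codes achieving $d$. By (13), each $s_j$ stays in a compact subset of $(0,\infty)$. A diagonal argument and Fatou's lemma give a nonincreasing positive sequence satisfying (13) with $d(2^{-j})$ in place of $D_j$.

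Define $s(2^{-j})=s_{j+1}$ and interpolate linearly. On $[2^{-j-1},2^{-j}]$ we have
$$d(t)\ge d(2^{-j-1}),\qquad s_{j+2}\le s(t)\le s_{j+1},\qquad ts'(t)\le2(s_{j+1}-s_{j+2}).$$
So $s$ is admissible for $2d$, and $\mathcal E(2d)\le2C_1$. Now apply (5). ∎

## V. Analysis of Codes of Fixed Length

Theorem IV.1 lets the block length grow. In this section the source is uniform, $k<n$ are fixed, and implied constants may depend on the code. The following lemma takes the place of Lemma IV.3. It says that the decoder for noise level $t$ usually keeps working at a much higher noise level.

**Lemma V.1** *Let $g(y)=E[S|Y_t=y]$ and $v=t+r^2\le1$. For every $\Delta>0$,*
$$P\big(|S-g(Y_v)|>\Delta\big)\lesssim r\sqrt{\frac{w(t)-w(v)}{\lambda(t)}}+\frac{r\sigma(t)+\sqrt{D(t)}}{\Delta}.$$

*Proof.* Write $Y=Y_t$ and $T=Z_v-Z_t$, and let $p$ be the density of $Y$. For $x\in[0,1]$ put $f(x)=\log p(Y+xT)-\log p(Y)$. A change of variables shows that, for any $\Psi\ge0$,
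$$E\big[1_{\{|f(x)|\le2\}}\Psi(Y+xT,T)\big]\le e^2\,E\Psi(Y,T). \tag{14}$$

Write $T=T_1-T_2$ with $T_1,T_2$ i.i.d. Gaussian, and let $\bar p$ be the density of $Y+xT_1$. Squared Hellinger distance is at most relative entropy, so
$$E\big\|\sqrt{p(\cdot-xT_1)}-\sqrt{\bar p}\big\|_2^2\le h(Y+xT_1)-h(Y)\le\tfrac n2\,[w(t)-w(v)].$$
The triangle inequality gives $E(e^{f(x)/2}-1)^2\le2n[w(t)-w(v)]$. Hence $P(|f(x)|\ge1)\lesssim w(t)-w(v)$.

If $\max|f|>2$, then $\int_0^11_{\{1\le|f|\le2\}}|f'|\,dx\ge1$. By (14),
$$E[1_{\{|f(x)|\le2\}}f'(x)^2]\le e^2r^2n/\lambda(t).$$
By Cauchy-Schwarz, $P(\max|f|>2)$ is therefore bounded by a constant times the first term in the lemma.

Next, $\nabla g=\operatorname{Cov}(S,X|Y)/t$ and $Z_t/t+\rho_t=-(X-E[X|Y])/t$. Use the test map $\psi(y,z)=-\nabla g(y)^{\mathsf T}z/\|\nabla g(y)\|_F$, set to zero where $\nabla g=0$. It shows that $E\|\nabla g(Y)\|_F\le n\sigma(t)$. Integrating along the segment from $Y$ to $Y+T$ and using (14),
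$$E\big[1_{\{\max|f|\le2\}}|g(Y_v)-g(Y)|\big]\le e^2rn\sigma(t).$$
Since $E|S-g(Y)|\le\sqrt{kD(t)}$, Markov's inequality completes the proof. ∎

**Theorem V.1** *Fix $k<n$ and let $N=n/k$. For the uniform source, there is a code of these lengths with $D(t)=O(t^N\log^\beta(1/t))$ as $t\to0$ if and only if $\beta>2N-1$.*

*Proof.* Suppose $\beta>2N-1$. Put $b=2^k$ and $\epsilon_j=j^{-\beta/(2N-1)}$, which is summable. Build a Cantor set whose intervals of level $j$ have length $b^{-j}(1+\sum_{m>j}\epsilon_m)$. Each interval of level $j-1$ contains $b$ of them, evenly spaced from end to end, with gaps of at least $b^{-j}\epsilon_j$.

Rescale the source to $[0,1]$. The $j$-th groups of $n$ bits of the $k$ samples supply $kn$ fair bits. Regroup them into $n$ digits in base $b$, and let these select the level-$j$ intervals of the $n$ channel inputs. Scaling the inputs to meet the power constraint changes $t$ only by a constant factor.

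Decode each coordinate to the nearest point of the Cantor set. This point is within $2|z|$ of the input, where $z$ is the noise in that coordinate. A first error at level $j$ causes squared error $O(b^{-2Nj})$. It requires $2|z|\ge b^{-j}\epsilon_j$, and it requires the input to lie within $2|z|$ of an end of its level-$j$ interval. Given $z$, the latter has probability $O(b^j|z|)$. With $x_j=b^{-j}\epsilon_j/\sqrt t$, we obtain
$$D(t)\lesssim\sum_jb^{-2Nj}\,b^j\sqrt t\,e^{-x_j^2/8}=t^N\sum_jj^\beta x_j^{2N-1}e^{-x_j^2/8}.$$
Here $x_{j+1}\le x_j/2$, and $x_j\le1$ from some $j=O(\log(1/t))$ on. So the last sum is $O(\log^\beta(1/t))$.

Conversely, suppose that some code satisfies the bound with $\beta=2N-1$. Let $M$ be large, and put $\ell=\log M$ and $W=w(e^{-4M})-w(e^{-M})$. By (3), $W\le A\ell$ for a constant $A$. Let $\epsilon$ be any number with
$$W/M+M^{-2}\le\epsilon\le2A\ell/M.$$

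Choose $\log(1/t)$ uniformly in $[2M,3M]$. Whenever $|\log x|\le M$, the mean of $xt/\lambda(xt)$ is at most $\epsilon$. In particular the mean of $w(t)-w(M^5t)$ is at most $5\ell\epsilon$. With $u_i=2^{-i}t$, Lemma IV.2 gives $\sigma(u_i)\to0$ and
$$\sigma(t)\le\sum_{i\ge1}\sqrt{\frac{D(2u_i)}{\lambda(u_i)}}\lesssim t^{(N-1)/2}\sum_{i\ge1}2^{-i(N-1)/2}(M+i)^{\beta/2}\sqrt{\frac{u_i}{\lambda(u_i)}} .$$
The last sum has mean $O(M^{\beta/2}\sqrt\epsilon)$, because the terms with $i>M$ are exponentially small in $M$. By Markov's inequality, we can fix $t\in[e^{-3M},e^{-2M}]$ such that
$$t/\lambda(t)\lesssim\epsilon,\qquad w(t)-w(M^5t)\lesssim\epsilon\ell,\qquad \sigma(t)^2\lesssim\epsilon M^\beta t^{N-1}.$$
For $\delta\in\{1/2,\,1/\ell\}$, put
$$r=\frac{c\,\delta\sqrt t}{\epsilon\sqrt\ell},\qquad v=t+r^2,\qquad \Delta^2=\frac{C'M^\beta t^N}{\epsilon\ell},$$
with constants $c$ small and $C'$ large. Then $v\le M^5t\le e^{-M}$ and $\epsilon\ell\le\delta^2$. Lemma V.1 gives
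$$P\big(|S-g(Y_v)|>\Delta\big)\le\delta. \tag{15}$$
We use (15) twice.

First take $\delta=1/2$ and $\epsilon=W/M+M^{-2}$. The density of $Y_v$ given $S$ is at most $r^{-n}$, and $P(|Y_v|^2>8n)\le1/4$. Hence
$$\tfrac14\le\int_{|y|^2\le8n}r^{-n}\,P(|S-g(y)|\le\Delta)\,dy\lesssim r^{-n}\Delta^k .$$
This says that $(M\epsilon)^{2N-1}\gtrsim\ell^{1-N}$, and so $W\gtrsim\ell^{-1/2}$. Summing this bound over $M/4,M/16,\dots$ gives
$$w(e^{-M})\gtrsim\sqrt\ell. \tag{16}$$

Now take $\delta=1/\ell$ and $\epsilon=2A\ell/M$. Then
$$v\asymp tM^2\ell^{-5},\qquad \Delta^2\asymp t^NM^{2N}\ell^{-2},\qquad D(v)\lesssim M^\beta\Delta^2 .$$
Let $P_e\le1/\ell$ be the probability in (15). Conditioning on whether that event occurs,
$$h(S|Y_v)\le(1-P_e)\,k\log\Delta+P_e\,\tfrac k2\log\frac{D(v)}{P_e}+O(1)\le k\log\Delta+O(1).$$
The upper bound on $I(S;Y_v)$ in (3) now gives $\Delta^2\gtrsim(ve^{w(v)})^N$, so $w(v)=O(\log\ell)$. Since $v\le e^{-M}$, this contradicts (16) for large $M$. ∎

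## VI. Discussion and Examples

We return to long codes and general sources, and estimate the cost in two cases.

### A. Steep profiles

**Corollary VI.1** *Suppose that $d(t)/t^\alpha$ is nondecreasing for some $\alpha>1$. Some constant multiple of $d$ is achievable if and only if $\int_0^1d^{-1/N}dt<\infty$. In particular, distortion $O(\gamma^{-N}\log^\beta\gamma)$ is achievable if and only if $\beta>N$.*

*Proof.* If the integral is finite, scale $d$ so that it is at most $1$. Then $t\le d(t)^{1/N}$. Take
$$s(t)=\frac1{\log2}\int_{t/2}^td(u)^{1/(qN)}\frac{du}u .$$
We have $d(t/2)\le s(t)^{qN}\le d(t)$ and $0\le ts'\le d^{1/(qN)}/\log2$. So $s$ is admissible and $\mathcal E(d)\le5$. Apply (5) and Theorem IV.1(i).

Conversely, by Theorem IV.1(ii) we may scale $d$ so that some admissible $s$ has integral at most $2$ in (4). Put $\Phi(t)=\int_t^1du/d(u)$, so that $\Phi(t)\le t/((\alpha-1)d(t))$. For $x>0$, integration by parts gives
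$$J:=\int_x^1\frac{s^2}d\,dt=s(x)^2\Phi(x)+2\int_x^1ss'\Phi\,dt\le\frac{1+2\sqrt{2J}}{\alpha-1}.$$
Thus $J$ is bounded uniformly in $x$. Finally, $d^{-1/N}=(s^2/d)^{1/N}(s^{-q})^{1-1/N}\le s^2/d+s^{-q}$.

For the last statement take $d(t)=t^N(a+\log(1/t))^\beta$ with $a$ large. ∎

### B. Receivers evenly spaced in decibels

**Corollary VI.2** *Let $K\ge1$, $\Lambda\ge2$ and $t_j=\Lambda^{-j}$. The infimum of the $\phi$ for which one code has $D(t_j)\le\phi\,t_j^N$ for all $0\le j<K$ is, within factors depending only on $N$ and $h_0$,*
$$K^{N-1}+K^N/\Lambda .$$
*In particular, the optimal value of $\sup_{1\le\gamma\le\Gamma}\gamma^ND(1/\gamma)$ is of order $\log^N\Gamma$ for $\Gamma\ge2$.*

*Proof.* The profile is $d=\phi t_j^N$ on $(t_{j+1},t_j]$, with the last step extended down to $0$.

For the upper bound take $\phi=K^{N-1}+K^N/\Lambda$ and $s(t_j)=(Kt_j)^{1/q}$. Let $s$ be linear on each $[t_{j+1},2t_{j+1}]$, $j<K-1$, and constant elsewhere. It is admissible, and the two terms in (4) contribute at most $4$ and $2$.

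For the lower bound, multiply $\phi$ by $C$ and take an admissible $s$ with integral at most $2$. Put $x_j=s(t_j)^2t_j^{1-N}$, so that $x_j\le\phi$. The second term of (4), over the intervals $(t_j/2,t_j]$, gives $\sum x_j^{-1/(N-1)}\le4$. By Jensen's inequality,
$$\sum x_j\ge K(K/4)^{N-1}.$$
Hence $\phi\gtrsim K^{N-1}$. As in (11), the first term gives
$$\sqrt{x_j}\le2^{-1/q}\sqrt{x_{j+1}}+\sqrt{\phi\Lambda e_j}\qquad(j<K-1),$$
with $\sum e_j\le2$. Taking Euclidean norms and using $x_{K-1}\le\phi$, we get $\sum x_j\lesssim\phi\Lambda$. Hence $\phi\gtrsim K^N/\Lambda$.

The last statement is the case $\Lambda=2$. ∎

## VII. Comparison with Earlier Bounds on Distortion

The closest earlier result is that of [TDS11], for a Gaussian source. Its inner bound is separation, which corresponds to the condition $\int d^{-1/N}dt\lesssim1$ and already gives the sufficiency in Corollary VI.1 for that source. Its factor-$K$ outer bound, applied to the receivers of Corollary VI.2, leaves $\phi$ between $K^{N-1}$ and $K^N$. We now see that each extreme occurs: the first when $\Lambda\ge K$, and the second when $\Lambda$ is bounded. Separation is thus optimal up to a constant for steep profiles, though not for all profiles. Related converses appear in [KC16, YLL16]. We know of no earlier characterization whose gap is uniform in both the number of receivers and the range of SNR.

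Our constant $C$ is large and depends on $N$. The factor $K$ of [TDS11] does not depend on $N$, and it remains better for a small number of receivers.

Several ingredients are borrowed. Superposed digital layers carrying analog residuals appear in [MP02, PPR11, BT19], and encoding by posterior sampling in [SCP16]. The auxiliary variable $U$ comes from [RFZ06, TDS11], following Ozarow. The function $F$ is the regularization of Lasry and Lions [LL86], and its use to compare entropies is in the spirit of [PW16]. The Cantor code of Section V is a variant of the guard-interval codes of [TK08], whose preprint version comes within a factor $2^{O(\sqrt{\log\gamma})}$ of Shannon's bound. The new elements are the cost (4), the choice of layers that attains it, and the converses based on the gain $\sigma$.

## VIII. Summary

The cost (4) determines, up to a constant factor, every distortion profile that one analog encoder can achieve under bandwidth expansion. The slope $N$ of Shannon's bound is attainable at all SNRs simultaneously, but only with a logarithmic loss. The critical exponent of that loss is $N$ for long codes and, for the uniform source, $2N-1$ for codes of fixed length. We have not determined the exact distortion region, with no constant factor, which to our knowledge is open even for two receivers.
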